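\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{f_{\rm hom}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp moment conditions for stochastic homogenization]{Sharp moment conditions for the stochastic homogenization of degenerate vectorial integral functionals}
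\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogenization of integral functionals of vector-valued maps on $\R^d$ whose stationary, ergodic integrand satisfies
\[
\lambda(\w,x)|\xi|^p\leq f(\w,x,\xi)\leq \mu(\w,x)|\xi|^p+\Lambda(\w,x),
\]
where $\mu$ and $\lambda^{-1}$ have finite moments of order $\alpha\geq1$ and $\beta\geq 1/(p-1)$. If $f$ is comparable to a convex function, we prove homogenization for $1/\alpha+1/\beta\leq p/(d-1)$, with strict inequality if $\alpha=1$ and $d\geq3$. For all other exponents we construct an integrand $|\A(\w,x)\xi|^p$ whose functionals almost surely have no $\Gamma$-limit. Thus the minimal moments suffice for arbitrary tensor weights in the plane and in no higher dimension. If no structure at all is imposed on $f$, we show that the sharp threshold is $1/(d-1)$ instead of $p/(d-1)$. We also prove that the minimal moments suffice in every dimension for arbitrary matrix weights that act on the rows of $\xi$ in the same way.
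\end{abstract}

\maketitle
{\small
\noindent\textbf{Keywords:} Stochastic homogenization, $\Gamma$-convergence, degenerate growth, moment conditions, nonlocal limits

\noindent\textbf{MSC 2020:} 49J45, 49J55, 60G10, 35B27, 35J70
}

\section{Introduction}
Consider the random functionals
\begin{equation}\label{eq:F}
F_\e(\w,u,D)=\int_D f(\w,\tfrac{x}{\e},\nabla u(x))\dx,\qquad u:D\subset\R^d\to\R^m,
\end{equation}
with a stationary and ergodic integrand $f$. Under standard $p$-growth, their behavior as $\e\to0$ was determined by Dal Maso and Modica \cite{DMM} for convex $f$ and by Messaoudi and Michaille \cite{MeMi} without convexity. Almost surely they $\Gamma$-converge to $\int_D\fh(\nabla u)\dx$, where $\fh(\xi)$ is the asymptotic minimal energy per unit volume on large cubes with boundary values $\xi x$.

Degenerate growth conditions were treated for lattice energies in \cite{NSS} and for Muckenhoupt weights in \cite{DOZ}. M.~Ruf and T.~Ruf \cite{RR} proved homogenization when
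\begin{equation}\label{eq:RR}
c|\xi A(\w,x)|^p\leq f(\w,x,\xi)\leq|\xi A(\w,x)|^p+\Lambda(\w,x)
\end{equation}
with a diagonal $d\times d$-matrix $A$, assuming only that $|A|^p$, $|A^{-1}|^{p/(p-1)}$ and $\Lambda$ have finite expectation. They also showed that these moments of $A$ are needed for a non-degenerate limit. Their proof truncates $u$, which is possible because the weight does not couple the components of $u$. Truncation is also behind two later results. Ruf and Sch\"affner \cite{RS} treat convex integrands of very general growth that are controlled when rows of $\xi$ are deleted. Aruta, Prinari and Solombrino \cite{APS} treat nonconvex integrands with radial generalized Orlicz growth.

When truncation is not available, the known results ask for more integrability. Coercivity of order $p>d$ is assumed in \cite{DG}, and this is lowered to $p>d-1$ for convex integrands in \cite{RS}. Linear systems whose coefficients and inverse coefficients have moments of order $\alpha$ and $\beta$ are studied in \cite{BFO} for $1/\alpha+1/\beta\leq2/d$. In a deterministic setting, \cite{BCLP} gives $\Gamma$-compactness for equi-coercive energies that satisfy a weighted Lipschitz condition with weights bounded in $L^\alpha$, $1/\alpha<p/(d-1)$. To our knowledge it was not known whether stationary, ergodic media need any of these additional assumptions. For instance, does the theorem of \cite{RR} remain true when $\xi A$ is replaced by $\A\xi$, with $\A$ an arbitrary linear map on $\R^{m\times d}$?

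In this paper we answer this question and find the exact range of moments. We assume
\[
\lambda|\xi|^p\leq f\leq\mu|\xi|^p+\Lambda,\qquad \mu\in L^\alpha(\Omega),\quad\lambda^{-1}\in L^\beta(\Omega),\quad\Lambda\in L^1(\Omega),
\]
with $\alpha\geq1$ and $\beta\geq1/(p-1)$, and we set $\gamma=1/\alpha+1/\beta$. We say that $f$ has convex growth if it is comparable to its convex envelope. Theorem \ref{thm.hom} gives homogenization in three situations:
\begin{center}
\begin{tabular}{l|l}
structure of $f$&condition on the moments\\ \hline
convex growth, controlled under projections of $\R^m$&none\\
convex growth&$\gamma\leq p/(d-1)$\\
none&$\gamma\leq1/(d-1)$
\end{tabular}
\end{center}
In the second line the inequality must be strict if $\alpha=1$ and $d\geq3$. In the third line we exclude equality if $d=2$ and $\beta=1/(p-1)$. The first line contains \eqref{eq:RR} for all invertible matrices $A$, diagonal or not.

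The main point is that the two thresholds are sharp for $m\geq2$. Whenever the condition in the second line fails, Theorem \ref{thm.convex} provides an integrand $|\A\xi|^p$ such that almost surely the functionals \eqref{eq:F} do not $\Gamma$-converge, and no subsequence has an integral functional as its $\Gamma$-limit. This includes a linear elliptic system in $\R^3$ with uniformly coercive coefficients of finite expectation. It also shows that the exponent $d-1$ in \cite{RS} is optimal. Theorem \ref{thm.nonconvex} gives a counterexample for the third line whenever $\gamma>1/(d-1)$.

Theorem \ref{thm.hom} reduces to changing the boundary values of a sequence at no asymptotic cost, and we do this by adapting three known tools. The first is vectorial truncation combined with averaging, as in \cite{CDMSZ,RR,APS}. The second is a cut-off that varies only on well chosen spheres, as in \cite{BCD,BCLP,BS,RS}. The third is mollification with variable radius next to a sphere selected by a maximal function, in the spirit of Fonseca and Mal\'y \cite{FM}.

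Thin, stiff fibers are a classical source of nonlocal limits \cite{BeBo,CES}. In a stationary medium, however, the coefficients are equi-integrable, so a structure living on one large scale is too light to matter. We therefore link all scales in a tree. For Theorem \ref{thm.convex} we build a stationary gradient $G$ and a stationary divergence-free field $J$ with
\[
J:G=0\quad\text{almost everywhere},\qquad \E[J]:\E[G]\neq0 .
\]
The tree works like a power grid. Each generation is an electric circuit in one component of $u$, and it passes its power to the next generation, which lives in the other component and runs at a higher voltage. Fields concentrated on thin tubes produce the same critical exponents for the transport equation in \cite{MoSz}, and randomly shifted nested grids are used for a counterexample in \cite{BBT}. For scalar conductances, $\gamma=2/(d-1)$ is the threshold for the uniform sublinearity of correctors \cite{BS,BCKW}, which is a stronger property than homogenization.

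Section \ref{s.prelim} fixes the setting and Section \ref{s.results} states the results. They are proved in Section \ref{s.proofs}, with a measurability lemma deferred to the appendix.

\section{Preliminaries and notation}\label{s.prelim}
\subsection{General notation}
Let $d\geq2$, $m\geq1$ and $1<p<\infty$. A prime on an exponent denotes its conjugate, so $d'=d/(d-1)$, and $1/\infty=0$. On $\R^{m\times d}$ we use the scalar product $\xi:\zeta$ and its norm; weights carry the operator norm. Cubes are open with sides parallel to the axes. We write $Q=(-1,1)^d$, $Q_\rho=\rho Q$ and $S_\rho=\partial Q_\rho=\{|x|_\infty=\rho\}$. The Hardy--Littlewood maximal operator is $\M$, and $f^{**}$ is the convex envelope of $f$ in the matrix variable. We omit the target $\R^m$ from function spaces. The constants $c,C>0$ may change from line to line.

\subsection{Stationarity and ergodicity}
Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with a jointly measurable, measure-preserving and ergodic action $(\tau_x)_{x\in\R^d}$. We identify a random variable $g$ with the stationary field $g(\w,x)=g(\tau_x\w)$ and often drop $\w$. We use two ergodic theorems. Numbers in \cite{RR} refer to the arXiv version.

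\begin{lemma}[{\cite[Lemma 4.1]{RR}}]\label{l.erg}
Let $g\in L^1(\Omega)$. Almost surely, $g(\w,\cdot/\e)\rightharpoonup\E[g]$ in $L^1(B)$ as $\e\to0$ for every ball $B$. In particular, these functions are equi-integrable along every sequence $\e_n\to0$.
\end{lemma}

\begin{theorem}\label{thm.sub}
For bounded open sets $O$, let $\m(\cdot,O)$ be measurable for the completion of $\mathbb P$, with $\m(\tau_z\w,O)=\m(\w,O+z)$. Suppose that for some $g\in L^1(\Omega)$
\[
0\leq\m(\w,O)\leq\sum_j\m(\w,O_j)+\int_{O\setminus\bigcup_jO_j}g(\w,x)\dx
\]
for every finite, possibly empty, family of disjoint open sets $O_j\subset O$. Then there is a constant $\overline\m$ such that almost surely $\m(\w,tO)/|tO|\to\overline\m$ as $t\to\infty$ for every cube $O$.
\end{theorem}
This is the theorem of Akcoglu and Krengel \cite{AK}. The extension to all cubes and the constancy of the limit are derived from the listed properties in the proof of \cite[Lemma 4.3]{RR}.

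\subsection{Framework and assumptions}
Let $D\subset\R^d$ be a bounded open set with Lipschitz boundary. We define $F_\e(\w,u,D)$ by \eqref{eq:F} for $u\in W^{1,1}(D)$ and as $+\infty$ on the rest of $L^1(D)$.

\begin{assumption}\label{a.1}
We have $f(\w,x,\xi)=\bar f(\tau_x\w,\xi)$ with a jointly measurable function $\bar f$ such that
\begin{equation}\label{eq:growth}
\lambda(\w)|\xi|^p\leq\bar f(\w,\xi)\leq\mu(\w)|\xi|^p+\Lambda(\w).
\end{equation}
Here $\lambda>0$ and $\mu,\Lambda\geq0$ satisfy $\Lambda\in L^1(\Omega)$, $\mu\in L^\alpha(\Omega)$ and $\lambda^{-1}\in L^\beta(\Omega)$ for some $\alpha\in[1,\infty]$ and $\beta\in[\frac1{p-1},\infty]$.
\end{assumption}
No continuity in $\xi$ is required. Throughout we set $\kappa=\mu+\Lambda$ and
\begin{equation}\label{eq:exponents}
\gamma=\frac1\alpha+\frac1\beta,\qquad\frac1s=\frac1p+\frac1{p\beta},\qquad\frac1q=\frac1{p'}+\frac1{p\alpha}.
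\end{equation}
Then $1\leq s\leq p$ and $1\leq q\leq p'$. We say that $f$ has \emph{convex growth} if for some $C_0\geq1$
\begin{equation}\label{eq:CG}
\bar f(\w,\xi)\leq C_0\bar f^{**}(\w,\xi)+\Lambda(\w)\quad\text{for all }\w,\xi.
\end{equation}

\begin{assumption}\label{a.2}
One of the following conditions holds.
\begin{itemize}
\item[(H1)] $f$ has convex growth, and $\bar f(\w,P\xi)\leq C_0\bar f(\w,\xi)+\Lambda(\w)$ for all $\w,\xi$ and all orthogonal projections $P$ of $\R^m$.
\item[(H2)] $f$ has convex growth and $\gamma\leq\frac p{d-1}$, with strict inequality if $\alpha=1$ and $d\geq3$.
\item[(H3)] $\gamma\leq\frac1{d-1}$, with strict inequality if $d=2$ and $\beta=\frac1{p-1}$.
\end{itemize}
\end{assumption}

\begin{remark}\label{r.examples}
a) Let $c|\A\xi|^p\leq f\leq|\A\xi|^p+\Lambda$ with a stationary field $\A$ of invertible linear maps on $\R^{m\times d}$. Then \eqref{eq:growth} holds with $\lambda=c|\A^{-1}|^{-p}$ and $\mu=|\A|^p$. Since $f^{**}\geq c|\A\xi|^p$, the integrand has convex growth.

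b) If $\A\xi=\xi A$ for an invertible $d\times d$-matrix $A$, then (H1) holds because $|P\xi A|\leq|\xi A|$. The moments assumed in \cite{RR} correspond to $\alpha=1$ and $\beta=1/(p-1)$.

c) We always have $\gamma\leq p$. So in the plane (H2) only asks for convex growth.
\end{remark}

\section{Main results}\label{s.results}
For a bounded open set $O$ and $\xi\in\R^{m\times d}$ let
\[
\m_\xi(\w,O)=\inf\Big\{\int_Of(\w,x,\xi+\nabla v)\dx:\ v\in W_0^{1,1}(O)\Big\}.
\]
Under Assumption \ref{a.1} alone, Lemma \ref{l.fhom} shows that the multi-cell formula
\begin{equation}\label{eq:cell}
\fh(\xi)=\lim_{t\to\infty}t^{-d}\,\m_\xi(\w,(0,t)^d)
\end{equation}
defines a deterministic, continuous function with
\begin{equation}\label{eq:bounds}
\E[\lambda^{-1/(p-1)}]^{1-p}|\xi|^p\leq\fh(\xi)\leq\E[\bar f(\cdot,\xi)]\leq\E[\mu]|\xi|^p+\E[\Lambda].
\end{equation}
Set $F_{\rm hom}(u)=\int_D\fh(\nabla u)\dx$ for $u\in W^{1,p}(D)$ and $F_{\rm hom}(u)=+\infty$ otherwise. All $\Gamma$-limits are taken in $L^1(D)$.

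\begin{theorem}\label{thm.hom}
Under Assumptions \ref{a.1} and \ref{a.2} the following holds almost surely as $\e\to0$.
\begin{itemize}
\item[(i)] $F_\e(\w,\cdot,D)$ $\Gamma$-converges to $F_{\rm hom}$.
\item[(ii)] For every $g\in W^{1,\infty}(D)$, the restriction of $F_\e(\w,\cdot,D)$ to $g+W^{1,1}_0(D)$ $\Gamma$-converges to the restriction of $F_{\rm hom}$ to $g+W^{1,p}_0(D)$, both being extended by $+\infty$. Sequences of bounded energy in $g+W^{1,1}_0(D)$ are relatively weakly compact in $W^{1,1}(D)$.
\end{itemize}
\end{theorem}

By Remark \ref{r.examples} this contains \cite[Theorem 3.1]{RR}. We next show that the moment condition in (H2) is necessary. Let $F''(\w,\cdot)$ denote the $\Gamma$-upper limit of $F_\e(\w,\cdot,D)$ as $\e\to0$.

\begin{theorem}\label{thm.convex}
Let $d\geq3$, $m\geq2$, $\alpha\in[1,\infty]$ and $\beta\in[\frac1{p-1},\infty]$. Suppose that $\gamma>\frac p{d-1}$, or that $\gamma=\frac p{d-1}$ and $\alpha=1$. Given $D$, there is a stationary, ergodic field $\A$ of symmetric, positive definite linear maps on $\R^{m\times d}$ with $|\A|^p\in L^\alpha(\Omega)$ and $|\A^{-1}|^p\in L^\beta(\Omega)$ such that for $f(\w,x,\xi)=|\A(\w,x)\xi|^p$ the following holds almost surely.
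\begin{itemize}
\item[(a)] $F''(\w,\xi_0x)<|D|\fh(\xi_0)$ for some deterministic matrix $\xi_0$.
\item[(b)] Along no sequence $\e_n\to0$ does $F_{\e_n}(\w,\cdot,D)$ $\Gamma$-converge to a functional that has the form $\int_Dg(x,\nabla u)\dx$, $g\geq0$, on Lipschitz functions.
\item[(c)] $F_\e(\w,\cdot,D)$ does not $\Gamma$-converge as $\e\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
The realizations of $\A$ and $\A^{-1}$ are locally bounded, so the failure is not caused by a Lavrentiev phenomenon at fixed $\e$. The choice $\alpha=1$, $\beta=1/(p-1)$ shows that for $d\geq3$ the theorem of \cite{RR} does not extend to general tensor weights. For $p\leq d-1$ we may also take $\alpha=1$, $\beta=\infty$. After multiplication by a constant this gives a convex integrand with $|\xi|^p\leq f\leq\mu|\xi|^p$ and $\E[\mu]<\infty$ that does not homogenize. Hence the condition $p>d-1$ of \cite{RS} cannot be relaxed, not even to $p=d-1$.
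\end{remark}

Our last result concerns the threshold in (H3).

\begin{theorem}\label{thm.nonconvex}
Let $d\geq2$, $m\geq2$, $\alpha\in[1,\infty]$ and $\beta\in[\frac1{p-1},\infty]$ with $\gamma>\frac1{d-1}$. There is an integrand, continuous in $\xi$, that satisfies Assumption \ref{a.1} and for which almost surely $F''(\w,0)<|D|\fh(0)$. In particular, the conclusion of Theorem \ref{thm.hom} fails.
\end{theorem}

\begin{remark}
For $m\geq2$ these theorems decide all exponents under convex growth, and all exponents without structure if $d\geq3$ or $p>2$. One case is not decided here: integrands without convex growth for $d=2$, $p\leq2$ and the single pair $1/\alpha=2-p$, $1/\beta=p-1$.
\end{remark}

\section{Proofs}\label{s.proofs}
The ergodic theorems are applied to countably many objects only, and $\w$ always lies in the resulting set of full probability.

\subsection{Compactness}
If $\alpha=\infty$, equi-integrability of $\mu_n^\alpha$ will mean that $\mu_n$ is bounded in $L^\infty$. The same convention applies to $\lambda_n^{-\beta}$.

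\begin{lemma}\label{l.compact}
Let $\lambda_n^{-\beta}$ be equi-integrable on a bounded open set $O$ and let $\sup_n\int_O\lambda_n|\nabla u_n|^p\dx<\infty$. Then $\nabla u_n$ is equi-integrable and bounded in $L^s(O)$. If $\beta<\infty$, then $|\nabla u_n|^s$ is equi-integrable.
\end{lemma}
\begin{proof}
If $\beta=\infty$, then $s=p>1$ and the claim is clear. Otherwise H\"older's inequality gives, for measurable $Z\subset O$,
\[
\int_Z|\nabla u_n|^s\dx\leq\Big(\int_O\lambda_n|\nabla u_n|^p\dx\Big)^{s/p}\Big(\int_Z\lambda_n^{-\beta}\dx\Big)^{1-s/p}.\qedhere
\]
\end{proof}

\subsection{The multi-cell formula}
\begin{lemma}\label{l.fhom}
Under Assumption \ref{a.1} there is a continuous function $\fh$ satisfying \eqref{eq:bounds} such that almost surely $\m_\xi(\w,tO)/|tO|\to\fh(\xi)$ as $t\to\infty$ for all $\xi$ and all cubes $O$.
\end{lemma}
\begin{proof}
We argue as in \cite[Lemma 4.3]{RR}. By Lemma \ref{l.meas} and extension of competitors by zero, $\m_\xi$ satisfies the hypotheses of Theorem \ref{thm.sub} with $g=\bar f(\cdot,\xi)$. This gives a deterministic limit for all rational $\xi$.

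Let $\delta=|\xi-\zeta|\in(0,1)$, and let $O^\delta$ be the cube concentric with $O$ and dilated by $1+\delta$. On $t(O^\delta\setminus O)$ we interpolate with a cut-off between the affine maps with gradients $\xi$ and $\zeta$ that vanish at the center of $tO$. The gradient of the interpolation is bounded by $C(1+|\zeta|)$, so
\[
\m_\zeta(\w,tO^\delta)\leq\m_\xi(\w,tO)+C(1+|\zeta|^p)\int_{t(O^\delta\setminus O)}\kappa\dx .
\]
Let $f^+(\xi)$ be the supremum over all cubes of $\limsup_t\m_\xi(\w,tO)/|tO|$, and $f^-(\xi)$ the infimum of the corresponding lower limits. By Lemma \ref{l.erg} we obtain $f^\pm(\zeta)\leq f^\pm(\xi)+C(1+|\zeta|^p)|\xi-\zeta|$. Thus $f^+$ and $f^-$ are continuous. They coincide and are deterministic on rational matrices, hence everywhere.

The upper bound in \eqref{eq:bounds} follows from the competitor $v=0$, Fatou's lemma and stationarity. For the lower bound, note that every $v\in W_0^{1,1}(tO)$ satisfies
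\[
|\xi|^p\leq\Big(\fint_{tO}|\xi+\nabla v|\Big)^p\leq\Big(\fint_{tO}\lambda|\xi+\nabla v|^p\Big)\Big(\fint_{tO}\lambda^{-1/(p-1)}\Big)^{p-1}.\qedhere
\]
\end{proof}

\subsection{Changing boundary values}
The next proposition is deterministic. It is the only place where Assumption \ref{a.2} is used.

\begin{proposition}\label{p.glue}
Let $f_n:Q\times\R^{m\times d}\to[0,\infty)$ be measurable and satisfy \eqref{eq:growth} with weights $\lambda_n,\mu_n,\Lambda_n$ such that $\lambda_n^{-\beta}$, $\mu_n^\alpha$ and $\Lambda_n$ are equi-integrable. Assume that all $f_n$ satisfy the same one of (H1)--(H3), with $C_0$ independent of $n$. If $w_n\in W^{1,1}(Q)$ and $w_n\to0$ in $L^1(Q)$, then for every $\xi$
\[
\limsup_{n\to\infty}\inf_{v\in W_0^{1,1}(Q)}\int_Qf_n(x,\xi+\nabla v)\dx\leq e:=\limsup_{n\to\infty}\int_Qf_n(x,\xi+\nabla w_n)\dx .
\]
\end{proposition}
\begin{proof}
We may assume that all the energies are bounded, so that Lemma \ref{l.compact} applies to $w_n$. We may also assume that $\alpha$ or $\beta$ is finite, since otherwise we can replace $\alpha$ by a large number. Choose $\delta_n\to0$ such that the measure of $Z_n=\{|w_n|>\delta_n\}$ tends to zero. We omit $x$ from $f_n$, write $\kappa_n=\mu_n+\Lambda_n$ and let constants depend on $\xi$.

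If $f_n$ has convex growth, then for all $\chi\in[0,1]$ and all matrices $\zeta,z$
\begin{equation}\label{eq:convex}
f_n\big((1-\chi^p)\zeta+\chi^{p-1}z\big)\leq C\big((1-\chi^p)f_n^{**}(\zeta)+\mu_n|z|^p+\Lambda_n\big).
\end{equation}
Indeed, for $\chi>0$ the argument is a convex combination of $\zeta$ and $z/\chi$, and $\chi^pf_n^{**}(z/\chi)\leq\mu_n|z|^p+\Lambda_n$.

\medskip
\textbf{Step 1:} The claim holds if $f_n$ has convex growth and
\begin{equation}\label{eq:slices}
b_n(\rho):=\int_{S_\rho}\mu_n|w_n|^p\longrightarrow0\quad\text{in measure on }(\tfrac12,1).
\end{equation}
Split $(1-1/N,1)$ into $N\geq2$ equal intervals. For one of them, say $I_n$, the energy of $w_n$ on $\{|x|_\infty\in I_n\}$ is at most $C/N$. By \eqref{eq:slices}, for large $n$ there are sets $U_n\subset I_n$ with $|U_n|\geq|I_n|/2$ and $\sup_{U_n}b_n\to0$. Put
\[
\chi_n(x)=\frac{|U_n\cap(0,|x|_\infty)|}{|U_n|},\qquad v_n=(1-\chi_n^p)w_n\in W_0^{1,1}(Q).
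\]
Then $\xi+\nabla v_n=(1-\chi_n^p)(\xi+\nabla w_n)+\chi_n^{p-1}(\chi_n\xi-p\,w_n\otimes\nabla\chi_n)$. Using \eqref{eq:convex} on $\{|x|_\infty\in I_n\}$ and the coarea formula, we get
\[
\int_Qf_n(\xi+\nabla v_n)\leq\int_Qf_n(\xi+\nabla w_n)+\frac CN+C\int_{Q\setminus Q_{1-1/N}}\kappa_n+\frac{C}{|U_n|^p}\int_{U_n}b_n .
\]
Let $n\to\infty$ and then $N\to\infty$.

\medskip
\textbf{Step 2:} Assume (H2). With $r=p\alpha'$ we have $1/s-1/r=\gamma/p\leq1/(d-1)$. If $r=\infty$, then $s>d-1$ or $d=2$. Hence $W^{1,s}$ embeds into $L^r$ on the $(d-1)$-dimensional faces of $S_\rho$. Applying this to $(|w_n|-\delta_n)_+$ gives, for a.e. $\rho\in(\frac12,1)$,
\[
b_n(\rho)\leq C\delta_n^p\int_{S_\rho}\mu_n+C\|\mu_n\one_{Z_n}\|_{L^\alpha(S_\rho)}\Big(\|\nabla w_n\one_{Z_n}\|_{L^s(S_\rho)}+\|w_n\|_{L^1(S_\rho)}\Big)^p.
\]
The first term tends to zero in $L^1(\mathrm d\rho)$. In the second term, the norm of $\mu_n\one_{Z_n}$ and the bracket are bounded in $L^1(\mathrm d\rho)$. By equi-integrability, the former tends to zero in $L^1(\mathrm d\rho)$ if $\alpha<\infty$, and the latter does if $\beta<\infty$. This proves \eqref{eq:slices}.

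\medskip
\textbf{Step 3:} Assume (H1). For $R\geq\delta_n$ put $\chi=(1-R/|w_n|)_+$ and $w_n^R=(1-\chi^p)w_n$. On $\{|w_n|\leq R\}$ we have $w_n^R=w_n$. On $\{|w_n|>R\}$, with $\nu=w_n/|w_n|$,
\[
\nabla w_n^R=\big((1-\chi^p)\,\mathrm{Id}-p\chi^{p-1}(1-\chi)\,\nu\otimes\nu\big)\nabla w_n,
\]
and $p\chi^{p-1}(1-\chi)\leq1-\chi^p\leq p(1-\chi)=pR/|w_n|$. Thus $|w_n^R|\leq pR$ and $\xi+\nabla w_n^R=(1-\chi^p)\zeta+\chi^{p-1}z$. Here $|z|\leq(p+1)|\xi|$, and $\zeta$ is a convex combination of $\xi+\nabla w_n$ and $(\mathrm{Id}-\nu\otimes\nu)(\xi+\nabla w_n)$. By (H1) and \eqref{eq:convex},
\[
f_n(\xi+\nabla w_n^R)\leq C\frac R{|w_n|}f_n(\xi+\nabla w_n)+C\kappa_n\quad\text{on }\{|w_n|>R\}.
\]
Choose $N_n\to\infty$ with $2^{N_n}\delta_n\to0$ and average over $R=2^j\delta_n$, $1\leq j\leq N_n$. The sum of $R/|w_n|$ over those $R$ with $R<|w_n|$ is at most $2$. So for one of these values
\[
\int_Qf_n(\xi+\nabla w_n^R)\leq\int_Qf_n(\xi+\nabla w_n)+\frac C{N_n}+C\int_{Z_n}\kappa_n .
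\]
This sequence tends to zero uniformly, so Step 1 applies to it.

\medskip
\textbf{Step 4:} Assume (H3). Fix $\eta\in(0,\frac18)$ and $h\in(0,\eta/2)$. We will choose a radius $\rho=\rho_n\in(1-3\eta,1-2\eta)$ independently of $h$. Put $t(x)=|x|_\infty-\rho$ and $\theta=\frac18\min\{t_+,h\}$. With a standard mollifier $\varphi$ supported in the unit ball, define
\[
v_n(x)=\min\{1,(2-t(x)/h)_+\}\int w_n(x+\theta(x)y)\varphi(y)\,\mathrm dy .
\]
The maps $x\mapsto x+\theta(x)y$ are uniformly bi-Lipschitz, so $v_n\in W_0^{1,1}(Q)$. We have $v_n=w_n$ on $Q_\rho$. On $\{t>h\}$ the radius $\theta$ is constant and $|\nabla v_n|\leq C_h\|w_n\|_{L^1}\to0$. Hence
\begin{equation}\label{eq:H3}
\int_Qf_n(\xi+\nabla v_n)\leq\int_{Q_\rho}f_n(\xi+\nabla w_n)+C\int_{Q\setminus Q_{1-3\eta}}\kappa_n+CX_n+o(1),
\end{equation}
where, with $g_n=|\nabla w_n|$,
\[
X_n=\int_{\{0<t<h\}}\mu_n(x)\Big(\fint_{B(x,t(x)/8)}g_n\Big)^p\dx .
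\]
It suffices to show that $\limsup_nX_n$ can be made arbitrarily small for fixed $\eta$.

Let $L=\{0<t<2h\}$. For a function $g\geq0$ on $Q$, extended by zero, and $x\in L$, let $\hat g(x)$ be its mean over $B(x,t(x)/2)$. If $y\in B(x,t(x)/8)$, then $t(y)$ is comparable to $t(x)$ and $B(x,t(x)/8)\subset B(y,t(y)/2)$. Fubini's theorem and H\"older's inequality therefore give
\begin{equation}\label{eq:Xn}
X_n\leq C\int_L\hat\mu_n\hat g_n^{\,p}\leq C\|\hat\mu_n\|_{L^{\alpha d'}(L)}\|\hat g_n\|^p_{L^{bd'}(L)},\qquad\text{where }\frac1\alpha+\frac pb=d'.
\end{equation}
Since $1/\alpha+p/s=1+\gamma\leq d'$, we have $b\leq s$, with equality only if $\gamma=1/(d-1)$.

Write $\pi(x)=\rho x/|x|_\infty$. For $x\in L$ we have
\begin{equation}\label{eq:max}
\hat g(x)\leq C\M g(z)\quad\text{for all }z\in S_\rho\text{ with }|z-\pi(x)|\leq t(x),
\end{equation}
and these $z$ form a set of surface measure at least $ct(x)^{d-1}$. For $0<a<\infty$ and $A=\|\M g\|_{L^a(S_\rho)}$ it follows that $\hat g(x)\leq C\min\{\M g(\pi(x)),At(x)^{-(d-1)/a}\}$. The integral over $t\in(0,\infty)$ of the $ad'$-th power of this minimum equals $C\M g(\pi(x))^aA^{a/(d-1)}$. Integrating over $S_\rho$ yields
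\begin{equation}\label{eq:ext}
\|\hat g\|_{L^{ad'}(L)}\leq C\|\M g\|_{L^a(S_\rho)},
\end{equation}
which is trivially true also for $a=\infty$. For $K>0$ set $\mu_n^K=\mu_n\one_{\{\mu_n>K\}}$ and $g_n^K=g_n\one_{\{g_n>K\}}$. We distinguish three cases.

\smallskip
\emph{Case 1: $\alpha>1$, and $s>1$ or $b<s$.} Then $\M$ is bounded on $L^\alpha(Q)$ and from $L^s(Q)$ to $L^b(Q)$; for $s=1$ this is Kolmogorov's inequality. By Chebyshev's inequality we can choose $\rho$ with
\[
\|\M\mu_n^K\|_{L^\alpha(S_\rho)}\leq C_\eta\|\mu_n^K\|_{L^\alpha(Q)},\qquad\|\M g_n^K\|_{L^b(S_\rho)}\leq C_\eta\|g_n^K\|_{L^s(Q)}.
\]
For $\alpha<\infty$, \eqref{eq:Xn} and \eqref{eq:ext} give
\[
X_n\leq C_\eta\big(Kh^{1/(\alpha d')}+\|\mu_n^K\|_{L^\alpha}\big)\big(Kh^{1/(bd')}+\|g_n^K\|_{L^s}\big)^p .
\]
This is small, uniformly in $n$, if we take first $K$ large and then $h$ small. For $\alpha=\infty$ we replace the first bracket by a constant and use that $g_n^s$ is equi-integrable, since then $\beta<\infty$.

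\smallskip
\emph{Case 2: $\alpha=1$.} Then (H3) forces $d=2$, $\beta=\infty$ and $s=p$. Let $k(t)=\int_{S_{\rho+t}}\mu_n^K$. By the weak type maximal inequality in one dimension and Chebyshev's inequality, we can choose $\rho$ such that $\int_0^tk\leq C_\eta\|\mu_n^K\|_{L^1}t$ for all $t>0$, and such that $N=\M g_n|_{S_\rho}$ has $L^p$-norm at most $C_\eta$. Let $N^*$ be the nonincreasing rearrangement of $N$. By \eqref{eq:max}, $\hat g_n(x)\leq C\min\{N(\pi(x)),N^*(ct(x))\}$. Since $N^*$ is nonincreasing,
\[
X_n\leq CKh\|N\|_{L^p}^p+C\int_0^hk(t)N^*(ct)^p\dt\leq C_\eta\big(Kh+\|\mu_n^K\|_{L^1}\big),
\]
and we conclude as before.

\smallskip
\emph{Case 3: $b=s=1$.} Then $d\geq3$ by (H3), and $\alpha>1$. Choose $\rho$ such that, with $S=S_\rho$,
\[
\|\M\mu_n\|_{L^\alpha(S)}+\|w_n\|_{W^{1,1}(S)}\leq C_\eta,\qquad\int_S|w_n|+|\nabla w_n|\one_{Z_n}\to0 .
\]
We claim that $\|w_n\|_{W^{1/d,d'}(S)}\to0$. Let $w_n'$ be the projection of $w_n$ onto the closed ball of radius $\delta_n$ in $\R^m$. Then $\|w_n-w_n'\|_{W^{1,1}(S)}\to0$, and $W^{1,1}(S)$ embeds into $W^{1/d,d'}(S)$ because $S$ has dimension at least two (the critical Sobolev embedding, see \cite{BM}). Moreover, as $1/(d-1)<1$,
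\[
\int_S\int_S\frac{|w_n'(x)-w_n'(y)|^{d'}}{|x-y|^{d-1+1/(d-1)}}\leq(2\delta_n)^{d'-1}\int_S\int_S\frac{|w_n'(x)-w_n'(y)|}{|x-y|^{d-1+1/(d-1)}}\leq C_\eta\delta_n^{d'-1}.
\]
This proves the claim. By Gagliardo's trace theorem we can redefine $w_n$ outside $Q_\rho$, keeping its trace on $S$, so that $\|w_n\|_{W^{1,d'}(Q\setminus\overline{Q_\rho})}\to0$. The estimate \eqref{eq:H3} remains valid. Now $\hat g_n\leq C\M(g_n\one_{Q\setminus Q_\rho})$ tends to zero in $L^{d'}$, so $X_n\to0$ by \eqref{eq:Xn} and \eqref{eq:ext}.
\end{proof}

\subsection{Proof of the homogenization result}
\begin{proof}[Proof of Theorem \ref{thm.hom}]
The compactness statement follows from Lemmas \ref{l.erg} and \ref{l.compact} and Poincar\'e's inequality.

\medskip
\textbf{Step 1:} Lower bound. Let $u_\e\to u$ in $L^1(D)$ along a sequence for which $F_\e(\w,u_\e,D)$ has a finite limit. By Lemma \ref{l.compact}, $u_\e\rightharpoonup u$ in $W^{1,1}(D)$. We use the blow-up method \cite{FoMu}. Along a subsequence, the measures $f(\w,\frac x\e,\nabla u_\e)\dx$ converge weakly$^*$ to a measure $\nu$. For a.e. $x_0\in D$ the density $\vartheta(x_0)=\lim_{r\to0}\nu(x_0+rQ)/|rQ|$ is finite and $u$ is differentiable at $x_0$ in the $L^1$-sense. Fix such a point, put $\xi=\nabla u(x_0)$, and choose $r_n\to0$ such that $\nu$ does not charge the boundary of $x_0+r_nQ$. For $y\in Q$ set
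\[
f_n(y,\zeta)=f\Big(\w,\frac{x_0+r_ny}{\e_n},\zeta\Big),\qquad w_n(y)=\frac{u_{\e_n}(x_0+r_ny)-u(x_0)}{r_n}-\xi y,
\]
and rescale the weights in the same way. Let $\Xi$ be the sum of $\Lambda$ and of those of $\mu^\alpha,\lambda^{-\beta}$ whose exponent is finite. By Lemmas \ref{l.erg} and \ref{l.fhom} we can choose $\e_n$ so small that $w_n\to0$ in $L^1(Q)$ and
\[
\fint_Qf_n(y,\xi+\nabla w_n)\to\vartheta(x_0),\qquad\inf_{v\in W_0^{1,1}(Q)}\fint_Qf_n(y,\xi+\nabla v)\to\fh(\xi),
\]
and also $\fint_Q(\Xi_n-K)_+\to\E[(\Xi-K)_+]$ for every $K\in\N$. The last property makes the rescaled weights equi-integrable. Proposition \ref{p.glue} gives $\fh(\xi)\leq\vartheta(x_0)$. Therefore
\[
\int_D\fh(\nabla u)\dx\leq\nu(D)\leq\lim_{\e\to0}F_\e(\w,u_\e,D).
\]
By \eqref{eq:bounds}, $u\in W^{1,p}(D)$. Boundary values are preserved under weak convergence in $W^{1,1}(D)$, so this also proves the lower bound in (ii).

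\medskip
\textbf{Step 2:} Upper bound. $\Gamma$-upper limits are lower semicontinuous, and $F_{\rm hom}$ is continuous on $W^{1,p}(D)$. So for both (i) and (ii) it suffices to find, for Lipschitz $u$, a recovery sequence in $u+W_0^{1,1}(D)$. By \cite[Chapter X, Proposition 2.9]{ET} there are uniformly Lipschitz maps $u_j\in u+W_0^{1,1}(D)$ with $u_j\to u$ in $W^{1,p}(D)$ that are piecewise affine outside sets of vanishing measure. We may thus assume that $u_j$ is affine on each of finitely many disjoint cubes $O\subset D$ of side at most $1/j$, whose union misses a set $D_j\subset D$ with $|D_j|\to0$. On each cube we add to $u_j$ a rescaled almost minimizer for $\m_{\nabla u_j}(\w,O/\e)$. This gives $u_{j,\e}\in u+W_0^{1,1}(D)$ with
\[
\limsup_{\e\to0}F_\e(\w,u_{j,\e},D)\leq F_{\rm hom}(u_j)+C\,\E[\kappa]\,|D_j|
\]
by Lemmas \ref{l.fhom} and \ref{l.erg}. H\"older's inequality, as in Lemma \ref{l.compact}, and Poincar\'e's inequality on each cube yield $\limsup_\e\|u_{j,\e}-u_j\|_{L^1}\leq C/j$. A diagonal argument completes the proof.
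\end{proof}

\subsection{A stationary tree}\label{s.tree}
Both counterexamples use the following geometry. Fix an even integer $\ell\geq10$. Define directions $i_k$, $k\geq1$, in blocks of length $d$ by
\[
(i_{nd+1},\dots,i_{nd+d})=\begin{cases}(1,\dots,d-2,d-1,d)&\text{if $(n+1)d$ is odd},\\(1,\dots,d-2,d,d-1)&\text{if $(n+1)d$ is even}.\end{cases}
\]
Then $i_{k+1}\neq i_k$, and $i_k=d$ only for odd $k$. If $d\geq3$, then $i_1=1$ and $i_2=2$.

Let $\Gamma_0=\ell\Z^d$, and let $\Gamma_k$ arise from $\Gamma_{k-1}$ by doubling the period in direction $i_k$. The boxes of the grid $\Gamma_k$ are the \emph{cells of level} $k$. They have volume $2^k\ell^d$ and sides comparable to $2^{k/d}\ell$. A cell $Y$ has level $k(Y)$, center $c_Y$ and a parent $Y^+$ of the next level. If $k(Y)=k\geq1$, then $Y$ consists of two children. Let $\Sigma_Y$ be the segment joining their centers; it has direction $e_{i_k}$ and midpoint $c_Y$. Let $T_k$ be the union of all segments of level $k$.

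The segment $\Sigma_Y$ has distance at least $\ell/2$ from $\partial Y$. On a segment of level $j\geq k+2$ the coordinate $x_{i_{j-1}}$ is constant, and its value is that of an interface between cells of level $j-2$. So $T_j$ lies in the boundaries of the cells of level $k$. Consequently
\begin{equation}\label{eq:sep}
\dist(\Sigma_Y,\Sigma_{\tilde Y})\geq\ell/2\quad\text{if $Y\neq\tilde Y$ and $|k(Y)-k(\tilde Y)|\neq1$.}
\end{equation}

Let $\Omega$ be the compact group of sequences $\w=(\w_k)_{k\geq0}$ with $\w_k\in\R^d/\Gamma_k$ and $\w_{k+1}=\w_k$ modulo $\Gamma_k$, with its Haar measure. The action $\tau_x\w=(\w_k+x)_k$ is ergodic, because the image of $\R^d$ in $\Omega$ is dense. In the realization $\w$, every object of level $k$ is translated by $-\w_k$. The translated cells are still nested, and we keep the same names for them. In this way a sum $\sum_kg_k$ of $\Gamma_k$-periodic functions denotes the stationary field $\sum_kg_k(x+\w_k)$, and $\E[g_k]$ is the mean value of $g_k$.

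For every $r$, the $r$-neighborhood of $T_k$ has density at most $C_r2^{-k(d-1)/d}$. By the Borel--Cantelli lemma, almost surely every bounded set meets only finitely many $T_k$. Hence all sums below are locally finite. On the remaining invariant null set we may put $f=|\xi|^p$.

Finally, let $G$ be an integrable stationary field whose realizations are gradients of locally Lipschitz maps. By Lemma \ref{l.erg} and Rellich's theorem, suitably normalized potentials of $G(\cdot/\e)$ converge in $L^1(D)$ to $\E[G]x$. Therefore, if $\bar f(\cdot,G)$ is integrable,
\begin{equation}\label{eq:upper}
F''(\w,\E[G]x)\leq|D|\,\E[\bar f(\cdot,G)]\quad\text{almost surely}.
\end{equation}

\subsection{The counterexample with convex growth}
In this subsection $\ell=10$ and the hypotheses of Theorem \ref{thm.convex} hold. Since $1/q+1/s=1+\gamma/p$, they say that
\begin{equation}\label{eq:cases}
\text{either}\quad\frac1q+\frac1s>\frac d{d-1}\qquad\text{or}\quad q=1,\ s=d-1.
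\end{equation}
Let $\mathbf v_k$ be the first basis vector of $\R^m$ for odd $k$ and the second one for even $k$. Put $\xi_0=\ell^{-1}\mathbf v_0\otimes e_d$.

\begin{lemma}\label{l.grid}
There are a stationary gradient field $G$, a bounded, $\Gamma_0$-periodic, divergence-free field $J_0$, and for every cell $Y$ a bounded, divergence-free field $J_Y$ and a bounded function $g_Y$, with the following properties.
\begin{itemize}
\item[(i)] $g_Y$ is supported in $Y$ and $J_Y$ is compactly supported in $Y^+$. The supports lie within distance $2$ of $c_Y$ and $\Sigma_{Y^+}$, respectively. Both families are covariant under $\Gamma_{k(Y)+1}$.
\item[(ii)] $J_0:G=\sum_{k(Y)=0}g_Y$ and $J_Y:G=\frac12g_{Y^+}-g_Y$ almost everywhere.
\item[(iii)] $G\in L^s(\Omega)$ and $S:=|J_0|+\sum_Y|J_Y|\in L^q(\Omega)$. Moreover, $\E[G]=\xi_0$ and $\E[J_0]:\xi_0=\ell^{-d}$.
\item[(iv)] $G$ is locally bounded. It vanishes at every point whose distance from all $T_k$ and from the centers of the cells of level $0$, the latter measured in the coordinate $x_d$, exceeds $2$.
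\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Step 1:} Construction. We use a nonincreasing sequence of radii $\varrho_k$, with $\varrho_k=\varrho_0$ for $k<0$, and positive numbers $R_k,I_k,V_k$ for $k\geq1$ such that
\[
d\varrho_{k-2d}<R_k\leq\tfrac12,\qquad I_kV_k=2^{k-1}.
\]
They are fixed in Step 3. Let $\chi_k(t)$ equal $1$ for $t\leq d\varrho_{k-2d}$ and $0$ for $t\geq R_k$, and let it be affine in $\log t$ in between. Write $\theta_r=\frac1{2r}\one_{(-r,r)}$ and $H_r(t)=\int_{-\infty}^t\theta_r$.

For $1\leq l\leq d$ put $r_l^k=\varrho_n$, where $n\leq k$ is the last index with $i_n=l$, and $n=0$ if there is none. Then
\begin{equation}\label{eq:widths}
r_l^k=r_l^{k-1}\ \text{ for }l\neq i_k,\qquad\varrho_k\leq r_l^k\leq r_l^{k-1}\leq\varrho_{k-2d}.
\end{equation}
Let $Y$ be a cell of level $k$, and use coordinates centered at $c_Y$. Define $g_Y(x)=2^k\prod_l\theta_{r_l^k}(x_l)$.

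If $k\geq1$, put $i=i_k$ and let $j$ be the smallest index outside $\{i,d\}$. It exists because $d\geq3$. The children of $Y$ have centers $\pm be_i$. The \emph{ladder} $\mathcal L_Y$ consists of the two rails $\Sigma_Y\pm e_j$ and the three rungs $te_i+[-1,1]e_j$, $t\in\{0,\pm b\}$. Define the potential
\[
\phi_Y(x)=V_k\,H_{r_j^k}(x_j)\,\chi_k(\dist(x,\mathcal L_Y)).
\]
For a child $Y'$ of $Y$ with center $te_i$ define the current $\sigma_{Y'}=\partial_i\Psi\,e_j-\partial_j\Psi\,e_i$, where
\[
\Psi(x)=I_k\big(H_{r_i^k}(x_i)-H_{r_i^{k-1}}(x_i-t)\big)\big(H_{\varrho_k}(x_j+1)-H_{\varrho_k}(x_j-1)\big)\prod_{l\neq i,j}\theta_{r_l^k}(x_l).
\]
It is bounded and divergence-free. By \eqref{eq:widths} it is supported at distance less than $d\varrho_{k-2d}$ from $\mathcal L_Y$, where $\nabla\phi_Y=V_k\theta_{r_j^k}(x_j)e_j$. The second bracket in $\Psi$ equals $1$ for $|x_j|<r_j^k$. Using \eqref{eq:widths} again, we find
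\begin{equation}\label{eq:power}
\sigma_{Y'}\cdot\nabla\phi_Y=V_k\theta_{r_j^k}(x_j)\,\partial_i\Psi=\tfrac12g_Y-g_{Y'}.
\end{equation}

At level $0$ we use the coordinates of the grid. Let $\Theta(t)=\sum_{n\in\Z}\theta_{\varrho_0}(t-(n+\frac12)\ell)$. Let $\phi_0$ be a function of $x_d$ with $\partial_d\phi_0=\Theta(x_d)$, and let $\sigma_0=\prod_{l<d}\Theta(x_l)\,e_d$. Then $\sigma_0$ is divergence-free and $\sigma_0\cdot\nabla\phi_0=\sum_{k(Y)=0}g_Y$. Finally, set
\[
G=\mathbf v_0\otimes\nabla\phi_0+\sum_{k(Y)\geq1}\mathbf v_{k(Y)}\otimes\nabla\phi_Y,\qquad J_0=\mathbf v_0\otimes\sigma_0,\qquad J_Y=\mathbf v_{k(Y)+1}\otimes\sigma_Y .
\]
Both $\phi_Y$ and the currents of the children of $Y$ are supported within distance $3/2$ of $\Sigma_Y$. This gives (i) and (iv).

\medskip
\textbf{Step 2:} Proof of (ii). In view of \eqref{eq:power}, we have to show that all mixed products vanish. Terms whose levels have different parity are orthogonal in $\R^m$. Distinct ladders whose levels have the same parity carry fields with disjoint supports, by \eqref{eq:sep}. It remains to compare level $0$ with a ladder $\mathcal L_Y$ of even level $k\geq2$. Its currents are orthogonal to $\nabla\phi_0$, since $i_k\neq d$ and $j\neq d$. The first two coordinates of $c_Y$ belong to $\ell\Z$, and one of them is constant on $\Sigma_Y$. Hence the support of $\phi_Y$ does not meet that of $\sigma_0$.

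\medskip
\textbf{Step 3:} Proof of (iii). For a cell $Y$ of level $k\geq1$ with child $Y'$ we have $|\sigma_{Y'}|\leq CI_k\varrho_k^{1-d}$ and $\int|\sigma_{Y'}|\leq CI_k2^{k/d}$. The ladder consists of five segments of length at most $C2^{k/d}$. The part of the support of $\phi_Y$ in the slab $\{|x_j|<r_j^k\}$ lies within $R_k$ of the rungs, so its volume is at most $Cr_j^kR_k^{d-1}$. Therefore
\begin{align*}
\int|\sigma_{Y'}|^q&\leq CI_k^q\,2^{k/d}\varrho_k^{(1-d)(q-1)},\\
\int|\nabla\phi_Y|^s&\leq CV_k^s\Big(2^{k/d}\int_0^{R_k}|\chi_k'|^st^{d-2}\dt+\varrho_k^{1-s}R_k^{d-1}\Big).
\end{align*}
By \eqref{eq:sep}, only boundedly many terms of $S$ and $G$ are nonzero at any point. So $S\in L^q(\Omega)$ and $G\in L^s(\Omega)$ as soon as the right-hand sides, multiplied by $2^{-k}$, are summable in $k$.

In the first case of \eqref{eq:cases}, put $\vartheta=(1/q+1/s)^{-1}<(d-1)/d$ and
\[
\varrho_k=\tfrac1{4d},\qquad R_k=\tfrac12,\qquad I_k=2^{k\vartheta/q},\qquad V_k=2^{k\vartheta/s-1}.
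\]
The terms of both series are at most $C2^{k(\vartheta-(d-1)/d)}$.

In the second case, take a large $k_0$ and put
\[
\varrho_k=e^{-(k+k_0)^{2d}},\qquad R_k=\varrho_k^{\frac{d-2}{d-1}},\qquad I_k=k^{-2}2^{k(d-1)/d},\qquad V_k=k^22^{k/d-1}.
\]
Then $L_k:=\log(R_k/(d\varrho_{k-2d}))\geq(k+k_0)^{2d}/(2d)$. Moreover, $\int|\chi_k'|^{d-1}t^{d-2}\dt=L_k^{2-d}$ and $\varrho_k^{2-d}R_k^{d-1}=1$. The terms of the first series are at most $Ck^{-2}$. Those of the second are at most $Ck^{2d-2}(k^{-2d(d-2)}+2^{-k/d})$, which is summable as $d\geq3$.

Finally, $\int\nabla\phi_Y=0$ and $\Theta$ has mean $1/\ell$. This gives $\E[G]=\xi_0$ and $\E[J_0]=\ell^{1-d}\mathbf v_0\otimes e_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.convex}]
Put $h=1+S^q+|G|^s\in L^1(\Omega)$. Let $\Pi$ be the orthogonal projection of $\R^{m\times d}$ onto $\R G$, and for $\delta\in(0,1)$ define
\[
\A=h^{1/(p\alpha)}(\mathrm{Id}-\Pi)+\delta h^{-1/(p\beta)}\Pi .
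\]
Then $|\A|^p\leq h^{1/\alpha}$ and $|\A^{-1}|^p\leq\delta^{-p}h^{1/\beta}$, as required. By \eqref{eq:exponents}, $|\A G|^p\leq\delta^ph$. So \eqref{eq:upper}, applied to $\pm G$, gives
\begin{equation}\label{eq:cheap}
F''(\w,\pm\xi_0x)\leq\delta^p\,\E[h]\,|D|.
\end{equation}
On the other hand, if a matrix $\tilde J$ satisfies $\tilde J:G=0$ and $|\tilde J|\leq S$, then for all $\xi$
\begin{equation}\label{eq:stiff}
|\tilde J:\xi|\leq h^{1/q}|(\mathrm{Id}-\Pi)\xi|\leq h^{1/p'}|\A\xi| .
\end{equation}

Fix a ball $B$ with closure in $D$. There is $c_D\in(0,|D|)$ such that, for all $\w$ and all small $\e$, there is a cell $Y$ with $i_{k(Y)}=d$, $\e Y\subset B$ and $|\e Y|\geq c_D$. Put $c_1=\ell^{-dp}\E[h]^{1-p}$ and choose $\delta$ so small that
\begin{equation}\label{eq:delta}
2\delta^p\,\E[h]\,|D|<c_1c_D .
\end{equation}

\medskip
\textbf{Step 1:} Proof of (a). The field $J=J_0+\sum_YJ_Y$ is locally bounded and divergence-free. Every cell of positive level has two children, so the sum in Lemma \ref{l.grid} (ii) telescopes and $J:G=0$. Since $\int J_Y=0$, we have $\E[J]:\xi_0=\ell^{-d}$. For a cube $O$ and $v\in W_0^{1,1}(O)$, \eqref{eq:stiff} gives
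\[
\fint_OJ:\xi_0=\fint_OJ:(\xi_0+\nabla v)\leq\Big(\fint_Oh\Big)^{1/p'}\Big(\fint_O|\A(\xi_0+\nabla v)|^p\Big)^{1/p}.
\]
Taking $O=(0,t)^d$ and $t\to\infty$, we obtain $\fh(\xi_0)\geq c_1$. Together with \eqref{eq:cheap} and \eqref{eq:delta}, this proves (a).

\medskip
\textbf{Step 2:} Proof of (b). Suppose that $F_{\e_n}(\w,\cdot,D)$ $\Gamma$-converges to $F$. Choose cells $Y_n$ for $\e_n$ as above. Along a subsequence, $\e_nY_n$ converges to a box $Y_*\subset\overline B$ with center $x^*$ and $|Y_*|\geq c_D$. We claim that
\begin{equation}\label{eq:kink}
F(u^*)\geq c_1c_D\quad\text{for }u^*(x)=\ell^{-1}|x_d-x_d^*|\,\mathbf v_0 .
\end{equation}
Let $a_n$ equal $1$ on the upper child of $Y_n$, $-1$ on the lower child, and $0$ outside $Y_n$. Put
\[
\tilde J_n=a_nJ_0+\sum_{Y\subsetneq Y_n}a_n(c_Y)J_Y .
\]
Then $|\tilde J_n|\leq S\one_{Y_n}$. The product $\tilde J_n:G$ telescopes as before, and the two contributions $\pm\frac12g_{Y_n}$ at the top cancel. Hence $\tilde J_n:G=0$.

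Let $u_n\to u^*$ in $L^1(D)$ with bounded energy. The fields $J_Y$ in the sum are divergence-free with compact support in $Y_n$. So \eqref{eq:stiff} gives
\begin{equation}\label{eq:test}
\int_D(a_nJ_0)(\tfrac x{\e_n}):\nabla u_n=\int_D\tilde J_n(\tfrac x{\e_n}):\nabla u_n\leq\Big(\int_{\e_nY_n}h(\tfrac x{\e_n})\Big)^{1/p'}F_{\e_n}(\w,u_n,D)^{1/p}.
\end{equation}
The field $J_0$ is bounded, periodic and divergence-free. Integrating by parts, we see that $J_0(\cdot/\e_n):\nabla u_n\to\E[J_0]:\nabla u^*$ in the sense of distributions. By Lemma \ref{l.compact} the convergence is weak in $L^1(D)$. The functions $a_n(\cdot/\e_n)$ are bounded and converge a.e. to $\sgn(x_d-x_d^*)\one_{Y_*}$, and $\nabla u^*=\sgn(x_d-x_d^*)\xi_0$. Thus the left-hand side of \eqref{eq:test} tends to $\ell^{-d}|Y_*|$. The integral of $h$ tends to $\E[h]|Y_*|$, and \eqref{eq:kink} follows.

If $F$ were an integral functional with nonnegative integrand, then $\nabla u^*\in\{\pm\xi_0\}$ would imply $F(u^*)\leq F(\xi_0x)+F(-\xi_0x)$. This contradicts \eqref{eq:cheap}, \eqref{eq:delta} and \eqref{eq:kink}.

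\medskip
\textbf{Step 3:} Proof of (c). If the $\Gamma$-limit $F$ existed as $\e\to0$, then \eqref{eq:kink} would hold for some $x^*\in D$. We show that along a suitable sequence of scales $u^*$ can be approximated at a lower cost.

The cells of level $nd$ are cubes of side $2^n\ell$. Let $y_n\in[0,1)^d$ represent $\w_{nd}/(2^n\ell)$. Then $y_{n+1}=(y_n+b_n)/2$ with independent $b_n$, uniformly distributed on $\{0,1\}^d$. Almost surely every finite word occurs infinitely often in $(b_n)$, so every point of $\R^d/\Z^d$ is a limit point of $(y_n)$.

Let $\tilde D\supset D$ be a cube centered at $x^*$, let $L$ be ten times its side, and put $\e_n=L/(2^n\ell)$. In the coordinates of the grid, the point $x/\e_n$ has position $2^n\ell(y_n+x/L)$ modulo $\Gamma_{nd}$. Pass to a subsequence along which
\[
y_n+x^*/L\to(\tfrac14,\dots,\tfrac14,0)\quad\text{in }\R^d/\Z^d.
\]
For large $n$, the first $d-1$ grid coordinates of every point of $\tilde D/\e_n$ have distance at least $2^n\ell/8$ from $2^{n-1}\ell\Z$. On a segment of level greater than $nd$, one of these coordinates is constant with value in $2^{n-1}\ell\Z$, because $d\geq3$. So all such segments are far from $\tilde D/\e_n$.

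Furthermore, there are $t_n\to x_d^*$ such that $\{x_d=t_n/\e_n\}$ is a hyperplane of the grid of level $nd$. It has distance at least $\ell/2$ from the segments of level at most $nd$ and from the centers of the cells of level $0$. By Lemma \ref{l.grid} (iv), $G(\cdot/\e_n)$ vanishes near $\tilde D\cap\{x_d=t_n\}$. Hence $\sgn(x_d-t_n)G(x/\e_n)$ is the gradient of a Lipschitz map $u_n$ on $\tilde D$. These gradients converge weakly in $L^1$ to $\nabla u^*$, so after adding constants $u_n\to u^*$ in $L^1(D)$. Since $|\A G|^p\leq\delta^ph$, we obtain $F(u^*)\leq\delta^p\E[h]|D|$. This contradicts \eqref{eq:delta} and \eqref{eq:kink}.
\end{proof}

\subsection{The counterexample without convex growth}
We now place two incompatible wells, $0$ and $G(x)$, along the tree. Switching between them is expensive, as in \cite{CM}, so a boundary condition determines the state of all leaves.

\begin{proof}[Proof of Theorem \ref{thm.nonconvex}]
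\textbf{Step 1:} A gradient of rank two along the tree. Let $\varphi$ be a $1$-periodic function with $\varphi'(t)=\cos2\pi t+\frac12\cos4\pi t$, so that $\varphi'(0)=\frac32$ and $\varphi'\geq-\frac34$. Define the $\Z^d$-periodic map
\[
\psi(x)=e^{\varphi(x_1)-\varphi(x_2)}\big(\cos2\pi(x_1+x_2),\sin2\pi(x_1+x_2)\big)\in\R^2\subset\R^m .
\]
Its Jacobian in $(x_1,x_2)$ is $2\pi|\psi|^2(\varphi'(x_1)+\varphi'(x_2))$, which is bounded below by a positive constant on $\{x_1\in\Z\}\cup\{x_2\in\Z\}$. This set contains every edge of $\Z^d$. So there is $r\in(0,\frac14)$ such that the second singular value of $\nabla\psi$ is at least $c$ on $U_E=E+Q_r$ for every edge $E$. Since $\ell$ is even, each $T_k$ is a union of such edges.

Let $N_k$ be the $\ell/5$-neighborhood of $T_k$. By \eqref{eq:sep}, $N_j\cap N_k=\emptyset$ for $|j-k|\geq2$. For large $\ell$ choose smooth $\Gamma_k$-periodic functions $0\leq\eta_k\leq\one_{N_k}$ with $\eta_k=1$ on $T_k+Q$ and $|\nabla\eta_k|+|\nabla^2\eta_k|\leq C/\ell$. Put $\vartheta=1/(1+\gamma)<(d-1)/d$ and
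\[
M_k=2^{k\vartheta/s},\qquad M=\sum_{k\geq1}M_k\eta_k,\qquad G=\nabla(M\psi),\qquad h=1+\sum_{k\geq1}2^{k\vartheta}\one_{N_k}.
\]
On $T_k+Q$ we have $M_k\leq M\leq CM_k$ and $|\nabla M|\leq CM_k/\ell$, with $C$ independent of $\ell$. We can therefore fix $\ell$ so large that, on $U_E$ with $E\subset T_k$, the second singular value of $G$ is at least $cM_k$, while $|G|+|\nabla G|\leq CM_k$. From now on constants may depend on $\ell$. We have $h\in L^1(\Omega)$, $|G|^s\leq Ch$ and $\E[G]=0$. Since $1/\alpha+p/s=1+\gamma$,
\begin{equation}\label{eq:wall}
h^{1/\alpha}M_k^p\geq2^k\quad\text{on }N_k .
\end{equation}

\medskip
\textbf{Step 2:} Rigidity. Let $E\subset T_k$ be an edge, $U=U_E$, $u\in W^{1,p}(U)$ and $t\in L^\infty(U)$ with mean $\bar t$. We claim that
\begin{equation}\label{eq:rigid}
\|t-\bar t\|_{L^p(U)}\leq CM_k^{-1}\|\nabla u-tG\|_{L^p(U)}.
\end{equation}
Let $g\in L^{p'}(U)$ have mean zero. By Bogovski\u{\i}'s theorem, $g=\operatorname{div}X$ for some $X\in W_0^{1,p'}(U,\R^d)$ with $\|X\|_{W^{1,p'}}\leq C\|g\|_{L^{p'}}$. Let $G_1,G_2$ be the first two rows of $G$, and let $P_1,P_2$ be the dual basis in their span. Then $|P_a|+|\nabla P_a|\leq C/M_k$. The skew-symmetric matrices
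\[
\Psi^1=X\otimes P_1-P_1\otimes X,\qquad\Psi^2=(X\cdot G_1)(P_1\otimes P_2-P_2\otimes P_1)
\]
belong to $W_0^{1,p'}(U)$ and satisfy $\Psi^1G_1+\Psi^2G_2=X$. Define vector fields $\sigma^a$ by $\sigma^a_l=\sum_i\partial_i\Psi^a_{il}$. By skew-symmetry, $\int_U\sigma^a\cdot\nabla u^a=0$. Since $\nabla G_a$ is symmetric, $\sum_a\sigma^a\cdot G_a=\operatorname{div}X=g$. Therefore
\[
\int_Utg=\sum_{a=1}^2\int_U\sigma^a\cdot(tG_a-\nabla u^a)\leq CM_k^{-1}\|g\|_{L^{p'}}\|\nabla u-tG\|_{L^p},
\]
which proves \eqref{eq:rigid}.

Now let $t$ take only the values $0$ and $1$, and write $t_z$ for its mean over $z+Q_r$. The smaller of the measures of $U\cap\{t=0\}$ and $U\cap\{t=1\}$ is at most $2^p\|t-\bar t\|_{L^p(U)}^p$. By \eqref{eq:rigid} and \eqref{eq:wall}, the endpoints $z,z'$ of $E$ satisfy
\begin{equation}\label{eq:link}
2^k|t_z-t_{z'}|\leq C\int_{U_E}h^{1/\alpha}|\nabla u-tG|^p\dx .
\end{equation}

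\medskip
\textbf{Step 3:} The integrand. Call the centers of the cells of level $0$ \emph{leaves}, and let $W$ be the union of the cubes $z+Q_r$ over all leaves $z$. Leaves lie on $T_1$, so $c\leq|G|\leq C$ on $W$. For $\delta\in(0,1)$ define
\[
f(\cdot,\xi)=\delta h^{-1/\beta}|\xi|^p+h^{1/\alpha}\min\{|\xi|,|\xi-G|\}^p+\one_W|\xi-G|^p .
\]
Assumption \ref{a.1} holds with $\lambda=\delta h^{-1/\beta}$, $\mu=Ch^{1/\alpha}$ and $\Lambda=C$. Since $f(\cdot,G)\leq C\delta h$, \eqref{eq:upper} gives $F''(\w,0)\leq C\delta|D|$. It remains to bound $\fh(0)$ from below independently of $\delta$.

Let $O$ be a cube and let $u\in W_0^{1,1}(O)$ have finite energy $\mathcal E=\int_Of(\w,x,\nabla u)\dx$. Extend $u$ by zero. As $h$ is locally bounded, $u\in W^{1,p}(\R^d)$. Put $t=1$ where $|\nabla u-G|<|\nabla u|$, and $t=0$ elsewhere. Then $|\nabla u-tG|=\min\{|\nabla u|,|\nabla u-G|\}$, and both this quantity and $t$ vanish outside $O$.

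From each leaf we follow the tree through the centers of the successive parent cells. Only finitely many $T_k$ come near $O$, so we eventually reach a vertex $z'$ with $t_{z'}=0$. An edge of $T_k$ lies on the paths of $2^{k-1}$ leaves. The sets $U_E$ have bounded overlap, so summing \eqref{eq:link} along all paths yields
\[
\sum_{z\text{ leaf}}t_z\leq C\mathcal E .
\]
On the other hand, $|\nabla u-G|\geq|G|/2$ where $t=0$. The last term of $f$ therefore gives $\sum(1-t_z)\leq C\mathcal E$, where the sum runs over the leaves with $z+Q_r\subset O$. Adding the two estimates, we see that the number of these leaves is at most $C\mathcal E$. Hence $\fh(0)\geq c$ with $c>0$ independent of $\delta$, and the theorem follows for small $\delta$.
\end{proof}

\appendix
\section{Measurability}
A general result of this kind is also contained in the appendix of \cite{RS}. We include the short argument.

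\begin{lemma}\label{l.meas}
Under Assumption \ref{a.1}, the function $\m_\xi(\cdot,O)$ is measurable for the completion of $\mathbb P$.
\end{lemma}
\begin{proof}
Let $X=W_0^{1,1}(O)$, a separable Banach space. Consider the bounded measurable functions $\varphi(\w,x,\zeta)$ for which $(\w,v)\mapsto\int_O\varphi(\w,x,\xi+\nabla v)\dx$ is $\mathcal F\otimes\mathcal B(X)$-measurable. They form a vector space that is closed under bounded monotone limits. It contains all products of a bounded measurable function of $(\w,x)$ and a bounded continuous function of $\zeta$, since for those the integral is measurable in $\w$ and continuous in $v$. By the monotone class theorem it contains all bounded measurable $\varphi$. By monotone convergence, the energy with integrand $f$ is jointly measurable as well. The set $\{\m_\xi(\cdot,O)<t\}$ is the projection onto $\Omega$ of a sublevel set of this energy, so the claim follows from the measurable projection theorem.
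\end{proof}

\end{document}
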